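\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\hhh{\mathbb{H}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\Pos{\mathcal{P}}
\def\W{\mathcal{W}}
\def\co{\colon\thinspace}
\newcommand{\lt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\axis}{axis}

\begin{document}

\title[Almost isometric self-coverings]{Transitive almost isometric self-coverings of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 30F35; Secondary: 30C62, 20F06, 20E08}


\begin{abstract}
Quasiconformal homogeneity of hyperbolic surfaces is considered, with covering maps in place of homeomorphisms. For every $K>1$, each closed hyperbolic surface has a regular cover, other than the hyperbolic plane, in which any point can be sent to any other by a $K$--quasiconformal self-covering. The gap problem for quasiconformal homogeneity therefore has a negative answer for coverings. The original problem, for homeomorphisms, is not settled here.
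\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic manifold is \emph{$K$--quasiconformally homogeneous} if any point can be carried to any other by a $K$--quasiconformal homeomorphism.
The notion goes back to Gehring and Palka \cite{gp}.
Bonfert-Taylor, Canary, Martin and Taylor \cite{bcmt} proved that there is a gap in each dimension $n \geq 3$: if $K$ is close enough to $1$, then the only example is $\hhh^n$.
Whether there is also a gap for surfaces is an open problem \cite[Question 1]{bct}.

This article shows that there is no gap for surfaces once the maps are allowed to be coverings.

\begin{mainthm}
Let $\Sigma$ be a closed oriented hyperbolic surface, and let $L>1$.
Then $\Sigma$ has a regular cover $S$, not simply connected, with the following property.
For any two unit tangent vectors $\xi$ and $\eta$ of $S$, there is a smooth, orientation-preserving, locally $L$--bi-Lipschitz covering map $f \co S \to S$ with $df(\xi)=\eta$.
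In particular, $f$ is locally $L^2$--quasiconformal.
\end{mainthm}

The value $L=1$ cannot be reached, since $\pi_1(S)$ would then be a discrete normal subgroup of $\mathrm{PSL}_2(\mathbb{R})$.

The theorem falls short of answering the question in \cite{bct}, because the maps $f$ are not shown to be injective.
The version for coverings does not seem to have been considered before.
Its failure means that any proof of a gap for all surfaces has to use injectivity.
It cannot rest only on the fact that essential loops are sent to essential loops of comparable length, which is the source of the basic estimate on the injectivity radius in \cite{bcmt}.

Earlier results on surfaces all point towards a gap.
There is one for planar surfaces, by Kwakkel and Markovic \cite{km}, and for closed surfaces having an automorphism with many fixed points \cite{bbct}.
There is one when the maps are confined to the Torelli group or to certain other subgroups of the mapping class group \cite{greenfield, vlamis}.
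When the maps are homotopic to isometries, the sharp constant is known, and is approximately $1.36138$ \cite{bmrt}.

Almost isometric maps between finite covers of given surfaces have been constructed by Markovic and \v{S}ari\'c \cite{ms} and by Kahn and Markovic \cite{kahnm}.
Closest to the present work is that of Bowen \cite{bowenweak, bowenfree}, who perturbs a finite-index subgroup of a free group into a given lattice.
In these results one is free to pass to a cover of the domain.
Here that freedom is absent, since the domain must be equal to the target.
The shortest loops of $S$ have to be sent to loops which are almost as short.

The proof deals with this by defining $\pi_1(S)$ as the normal closure of finitely many families $W_0, \ldots, W_r$, whose lengths increase slowly.
The map $f$ is a small earthquake in the sense of Thurston \cite{thurston}, with shears of both signs.
It sends conjugates of elements of $W_j$ to conjugates of elements of $W_{j+1}$.
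The elements of $W_r$ are so long that they can be sent into the normal closure of $W_0$, and this closes the process.

\section{Shearing along a closed geodesic}

Let $G=\mathrm{PSL}_2(\mathbb{R})$, and write $\Sigma=\Lambda \backslash \hhh^2$ with $\Lambda<G$.
Fix a simple closed geodesic $b$ in $\Sigma$, and call its lifts \emph{walls}.
Let $\T$ be the dual tree, whose edges are the walls and whose vertices are the complementary regions.
The group $\Lambda$ is transitive on the edges of $\T$, and only the identity fixes two distinct edges.
A \emph{path} in $\T$ will always be geodesic.

Fix $\epsilon>0$.
For adjacent vertices $v,v'$, let $\tau_{vv'}(s) \in G$ be the translation along the wall between them through the signed distance $s$, measured to the left as seen from $v$.
Then $\tau_{v'v}(s)=\tau_{vv'}(s)^{-1}$.

\begin{definition}
A \emph{shearing} of a subtree $Y \subset \T$ is a function $s$ from its edges to $[-\epsilon,\epsilon]$.
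A \emph{development} of $s$ is a map $F$ from the vertices of $Y$ to $G$ such that
$$F(v')=F(v)\,\tau_{vv'}(s(vv'))$$
for each edge $vv'$.
\end{definition}

A development is determined by its value at one vertex, which is arbitrary.
If $Y$ and $s$ are invariant under a subgroup $\Gamma<\Lambda$, then
$$\theta(\gamma)=F(\gamma v)\,\gamma\, F(v)^{-1}$$
is independent of $v$.
It defines a homomorphism $\theta \co \Gamma \to G$, the \emph{holonomy}.

\begin{lemma}\label{l:realize}
There is a constant $C$, and for each $x \in \hhh^2$ a vertex $v_x$, with the following property.
For each development $F$ of a shearing of $\T$, there is a $(1+C\epsilon)$--bi-Lipschitz diffeomorphism $\tilde f$ of $\hhh^2$ which agrees with $F(v_x)$ near $x$.
If the shearing is $\Gamma$--invariant, then $\tilde f \circ \gamma=\theta(\gamma) \circ \tilde f$ for all $\gamma \in \Gamma$.
\end{lemma}

\begin{proof}
Fix two disjoint closed annuli in a thin collar of $b$, bounded by curves equidistant from $b$.
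One of them misses the image of $x$.
Its lifts are disjoint strips, and the regions between them correspond to the vertices of $\T$.
Let $v_x$ correspond to the region containing $x$.

On the region corresponding to $v$, set $\tilde f=F(v)$.
On the strip from $v$ to $v'$, use Fermi coordinates $(\rho,t)$ about the wall, and let $\tilde f$ be the map $(\rho,t) \mapsto (\rho,t+\chi(\rho)s(vv'))$ followed by $F(v)$.
Here $\chi$ is a fixed smooth function passing from $0$ to $1$ across the strip.
The metric is $d\rho^2+\cosh^2\rho\,dt^2$, so $\tilde f$ is locally $(1+C\epsilon)$--bi-Lipschitz.
By completeness it is a covering of $\hhh^2$, and hence a diffeomorphism.
The equivariance is immediate from the construction.
\end{proof}

From now on $\epsilon$ is fixed so that $1+C\epsilon \leq \min(L,2)$.

Choose $\alpha \in \Lambda$ whose axis crosses some wall at an angle other than $\pi/2$, and put $a=\alpha^3$.
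Let $A_t \in G$ be the translation through distance $t$ along this axis, with $a=A_\lambda$ and $\lambda>0$.
Let $\Lambda_a$ be the stabilizer of the axis in $\Lambda$.
It is cyclic, and $\Lambda_a \cap g\Lambda_a g^{-1}$ is trivial for $g \in \Lambda \setminus \Lambda_a$.

Choose a point $x_0$ on the axis, outside the lifts of the collar, and let $o$ be the vertex of $\T$ containing it.
For $g \in G$, write $\|g\|=\dist(x_0,gx_0)$.
For $g \in \Lambda$, let $[g]$ be the path from $o$ to $go$, and let $|g|$ be its number of edges.
The walls are uniformly separated, so $|g| \leq C_0\|g\|$ for some constant $C_0$.

The \emph{value} of a shearing of $[h]$ is $F(ho)h$, where $F$ is the development with $F(o)=1$.
Let $\E(h) \subset G$ be the set of all values.
It contains $h$, which is the value of the zero shearing.

Elements of $\Lambda$ will be called \emph{frames} when they are used to mark positions in $\T$.
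A shearing of $g[h]$, read from the frame $g$, is given the value of its pullback to $[h]$.
For a development $F$, write $\Phi(g)=F(go)g$.
Then
\begin{equation}\label{e:cocycle}
\Phi(gh)=\Phi(g)E \qquad \text{and} \qquad \theta(\gamma)=\Phi(\gamma g)\Phi(g)^{-1},
\end{equation}
where $E$ is the value on $g[h]$.
The frame $g$ is \emph{standard} if $\Phi(g) \in \Lambda$.

Let $e_-$ and $e_+$ be the walls through which the axis of $a$ enters and leaves $o$.
Let $H_\pm$ be the half-plane beyond $e_\pm$.
Say that $g \in \Lambda$ is \emph{positive} if $gx_0 \in H_+$ and $g^{-1}x_0 \in H_-$.
Equivalently, $[g]$ begins with $e_+$ and ends with $ge_-$.
Write $\Pos$ for the set of positive elements.

If $g,h \in \Pos$, then $[gh]$ is the concatenation of $[g]$ and $g[h]$.
It follows that $gh \in \Pos$ and that $\E(gh)=\E(g)\E(h)$.
It also follows that $g$ acts on $\T$ as a translation of length $|g|$ along a line through $o$.
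The translation line in $\T$ of an element $u$ will be written $\axis(u)$.

\begin{lemma}\label{l:positive}
Let $g \in \Pos$ and $E \in \E(g)$.
Then $\|E\| \leq 2\|g\|$.
If $E \in \Lambda$, then $E \in \Pos$.
\end{lemma}

\begin{proof}
Extend the shearing by zero.
The map of Lemma \ref{l:realize} fixes $x_0$ and sends $gx_0$ to $Ex_0$, which gives the inequality.

Now $E=\tau_1 \cdots \tau_k g$, where $\tau_i$ is a translation along the $i^\textrm{th}$ wall of $[g]$.
The half-planes beyond these walls are nested and contain $gx_0$, and $\tau_i$ preserves the $i^\textrm{th}$ of them.
So $Ex_0 \in H_+$.
Since $E^{-1} \in \E(g^{-1})$, the same argument gives $E^{-1}x_0 \in H_-$.
\end{proof}

\section{Steering clean words}

This section provides a supply of positive elements whose values can be prescribed with some freedom, and whose paths can be recognized in $\T$.

Given $y \in \Pos$ and an integer $n_0$, the \emph{clean letters} are the elements $\lt{n}=ya^n$ with $n \geq n_0$.
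A \emph{clean word} is a non-empty product $w=\lt{m_1} \cdots \lt{m_k}$ of these.
Given also $t_0 \geq \|y\|$, its \emph{weight} is
$$t(w)=\sum_{i=1}^k (t_0+m_i\lambda).$$
Note that $\|w\| \leq t(w)$.

\begin{lemma}\label{l:steer}
There are $y \in \Pos \setminus \Lambda_a$, $t_0 \geq \|y\|$ and $\delta \in (0,1)$ such that the following hold once $n_0$ is large.
\begin{enumerate}
\item For $g,g' \in G$ and $n \geq n_0$, there is an $E \in \E(\lt{n})$ with $gE \in \Lambda g'$.
\item If $n,n' \geq n_0$ and $|n'-n| \leq \delta n$, then $\lt{n'} \in \E(\lt{n})$.
\item Let $w,w_1,w_2$ be clean words, let $g \in \Pos$, and let $h=w_1gw_2$. If $\|h\|$ differs from $t(w)$ by at most $\delta t(w)$, then $h \in \E(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $[a]$ contains three walls $e$, $\alpha e$, $\alpha^2e$ which are not perpendicular to the axis of $\alpha$.
They have no common perpendicular, because such a line would be $\alpha$--invariant.
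Identify the Lie algebra of $G$ with Minkowski space, so that the translations along a line are generated by its normal vector.
The three normal vectors are then linearly independent.

By the inverse function theorem, $\E(a)$ contains $UaU$ for some symmetric neighborhood $U$ of the identity.
Choose $\delta \in (0,1)$ so that $A_t \in U$ for $|t| \leq 2\delta\lambda$.
Then
\begin{equation}\label{e:power}
\E(a^n) \supset (UaU)^n \supset UA_tU \quad \text{whenever } |t-n\lambda| \leq 2(n-1)\delta\lambda.
\end{equation}
This proves (2), whatever the choice of $y$.

Let $g \in \Pos$ and $h=a^Nga^N$.
Then $hx_0 \in a^NH_+$ and $h^{-1}x_0 \in a^{-N}H_-$, and these half-planes shrink to the endpoints of the axis as $N \to \infty$.
In the decomposition $h=kA_{\|h\|}k'$, where $k$ and $k'$ are rotations about $x_0$, both rotations therefore tend to the identity, uniformly in $g$.
Fix $N$ so large that
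\begin{equation}\label{e:cartan}
h \in UA_{\|h\|}U \quad \text{for all } h \in a^N\Pos a^N.
\end{equation}

No element of $\Lambda$ sends one endpoint of the axis of $a$ to the other.
So, for $z \in \Lambda \setminus \Lambda_a$ and large $i$, the element $y_1=a^iza^i$ is positive.
Put $y_0=a^Ny_1a^N$, $y=ay_0$ and $t_0=\lambda+\|y_0\|$.

By \eqref{e:power} and \eqref{e:cartan}, the set $\E(\lt{n}) \supset UaU\,y_0\,\E(a^n)$ contains $UA_tU$ whenever $|t-t(\lt{n})| \leq 2(n-1)\delta\lambda$.
For large $n$, this tolerance is at least $\delta t(\lt{n})$.
Taking products,
\begin{equation}\label{e:word}
\E(w) \supset UA_tU \quad \text{whenever } |t-t(w)| \leq \delta t(w).
\end{equation}
If $n_0 \geq N$, then the element $h$ in (3) lies in $a^N\Pos a^N$, so (3) follows from \eqref{e:cartan} and \eqref{e:word}.

The flow $A_t$ on $\Lambda \backslash G$ is mixing \cite{hedlund}.
By compactness, there are finitely many non-empty open subsets of $\Lambda \backslash G$ such that each set $\Lambda gU$ contains one of them.
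So, for large $t$, the set $\Lambda gUA_t$ meets $\Lambda g'U$ for all $g$ and $g'$.
Together with \eqref{e:word}, this proves (1).
\end{proof}

Part (1) will be used in the following way.
If a development is known at either end of a clean letter, then the letter can be sheared so that the frame at its other end is standard.

Put $p=|a|+1$.
Fix $n_0$ large enough for Lemma \ref{l:steer}, and so that
\begin{equation}\label{e:n0}
\delta n_0 \geq 6, \qquad n_0\lambda \geq t_0+2\lambda, \qquad n_0|a|>2p+|y|.
\end{equation}

\begin{lemma}\label{l:close}
There is a constant $C_1$ with the following property.
Let $u_0$ be a clean word with at least two letters, and let $N_0$ be its normal closure in $\Lambda$.
If $\pi \in \Pos \cup \{1\}$ and $w$ is a clean word with
$$t(w) \geq C_1\left(\|\pi\|+t(u_0)\right),$$
then $\E(w)$ meets the coset $\pi^{-1}N_0$.
\end{lemma}

The proof uses some facts about overlaps, so let us establish these first.
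Call the $\Lambda$--translates of $\axis(a)$ \emph{rails}.

Suppose that $\axis(a)$ and $g\axis(a)$ share more than $p$ edges.
Then $a$ agrees with one of $ga^{\pm 1}g^{-1}$ on two edges, so these elements are equal and $g \in \Lambda_a$.
Distinct rails therefore share at most $p$ edges, and every rail has a well-defined orientation.

A \emph{placed letter} is a letter $h$ together with an initial frame $g$, and it occupies the path $g[h]$.
Reading a clean word from some frame produces a \emph{clean path}, divided into placed letters.
Bi-infinite clean paths are allowed.
The part of a letter $ya^n$ corresponding to $a^n$ is its \emph{run}.
Each run follows a rail in the positive direction.

Consecutive runs lie on different rails, because $y \notin \Lambda_a$.
In fact all the runs of a clean path lie on different rails, since a rail containing two of them would contain everything in between.

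\begin{proof}[Proof of Lemma \ref{l:close}]
The lines $\axis(u_0)$ and $\axis(a)$ both pass through $o$.
Their intersection does not contain two runs, so it lies at distance less than $k=|u_0|$ from $o$.
Put $z_\pm=a^{\pm k}u_0a^{\mp k} \in N_0$.
Then $\axis(z_\pm)$ lies beyond $e_\pm$.
So $[z_\pm]$ begins with $e_\pm$ and ends with $z_\pm e_\pm$.

There is therefore no cancellation between the paths of the factors in $\pi'=z_+\pi^{-1}z_-$, and $\pi'$ is positive.
Consider the elements $h_i=u_0\pi'u_0^i$ of $\pi^{-1}N_0$, for $i \geq 1$.
They satisfy
$$\|h_1\| \leq \|\pi\|+(4+4C_0\lambda)\,t(u_0), \qquad \big|\,\|h_{i+1}\|-\|h_i\|\,\big| \leq t(u_0),$$
and $\|h_i\| \to \infty$.
Take $C_1=4+4C_0\lambda+1/\delta$.
Then some $\|h_i\|$ is within $\delta t(w)$ of $t(w)$, and Lemma \ref{l:steer}(3) applies.
\end{proof}

\begin{lemma}\label{l:align}
Suppose that three consecutive placed letters of one clean path are contained in another clean path.
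Then the middle one is also a placed letter of the second path, with the same initial frame.
\end{lemma}

\begin{proof}
By \eqref{e:n0}, a run which is contained in a clean path shares more than $p$ edges with some run of that path.
So the three runs $\rho_1,\rho_2,\rho_3$ overlap runs $\rho_1',\rho_2',\rho_3'$ of the second path which lie on the same rails.
In particular, the two paths have the same direction.

The runs $\rho_1'$ and $\rho_2'$ are consecutive.
Indeed, a run between them would share more than $p$ edges with $\rho_1$ or $\rho_2$, and so would lie on the same rail as $\rho_1'$ or $\rho_2'$.

Let $g$ and $g'$ be the frames at the ends of $\rho_1$ and $\rho_1'$.
Then $g\Lambda_a=g'\Lambda_a$ and $gy\Lambda_a=g'y\Lambda_a$.
Hence $g^{-1}g' \in \Lambda_a \cap y\Lambda_ay^{-1}$, and $g=g'$.
For the same reason, the frames at the ends of $\rho_2$ and $\rho_2'$ agree.
\end{proof}

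\section{The families of relators}

Define $n_{j+1}=\lceil (1+\delta/2)n_j \rceil$.
The \emph{clean letters of level $j$} are $c_j=\lt{n_j}$ and the two \emph{markers} $\lt{n_j+1}$ and $\lt{n_j+2}$.
By \eqref{e:n0}, different levels have no letters in common.
By \eqref{e:n0} and Lemma \ref{l:steer}(2), any clean letter of level $j$ has any clean letter of level $j+1$ among its values.

The $n_j$ grow exponentially, so $r \geq 1$ may be fixed with
\begin{equation}\label{e:r}
\frac{n_r}{4(r+1)n_0} \geq C_1(rC_1+2).
\end{equation}

\subsection{Locking}

A relator of level $j+1$ will contain a letter which is the value of a shearing chosen for the sake of other relators.
It is essential that this letter should not imitate a long part of a relator of a different level.
The following device prevents that.

For $0 \leq j<r$, a \emph{track of level $j$} is a bi-infinite clean path all of whose letters are $c_j$.
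Its placed letters are called \emph{steps}.
By Lemma \ref{l:align}, two different tracks share fewer than $q=4|c_r|$ edges.

\begin{definition}
Given a development, a step with letter $c_j$ and initial frame $g$ is \emph{locked} if $g$ is standard and $\Phi(gc_j)=\Phi(g)c_{j+1}$.
A path is \emph{good} if it contains at most $2q+3$ unlocked steps of any one track.
It is \emph{$k$--good} if it is a concatenation of at most $k$ good paths.
\end{definition}

These properties pass to subpaths.
They are not affected by multiplying the development on the left by an element of $\Lambda$, or by transporting the path and its development by an element of $\Lambda$.
A $k$--good path contains at most $k(2q+4)$ unlocked steps of any one track.

\begin{lemma}\label{l:lock}
For any vertex $v$ and any $g \in G$, there is a shearing of $\T$ whose development with $F(v)=g$ makes every path good.
\end{lemma}

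\begin{proof}
The point of a track nearest to $v$ divides it into two rays.
Call a step \emph{remote} if it lies on one of these rays, at distance at least $q$ from that point.
No edge lies in remote steps of two different tracks, for then both tracks would contain the $q$ edges which precede it on the path from $v$.

Give the shear $0$ to all edges not in remote steps.
Shear the remote steps in order of their distance from $v$, so that the development is always known at the nearer end.
On the first remote step of each ray, use Lemma \ref{l:steer}(1) to make the frame at its far end standard.
On each later step, with letter $c_j$, use a shearing with value $c_{j+1}$.

All these later steps are locked.
That leaves at most $q+1$ steps on each ray, and possibly one step which straddles the two rays.
\end{proof}

Three other kinds of path are good.
\begin{enumerate}
\item[(G1)] A single clean letter of level at most $r$, with any development. It is too short to contain more than $2q+3$ steps.
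\item[(G2)] A clean path of level $r$, with any development. By Lemma \ref{l:align}, it contains at most two steps of any track.
\item[(G3)] A clean path of level $j<r$ with standard initial frame, in which each $c_j$ has the value $c_{j+1}$ and each marker has a marker as its value. By Lemma \ref{l:align}, of the steps of a track which it contains, all but the first and last are locked.
\end{enumerate}

Now fix constants by
$$T=(18r+30)(2q+4), \qquad R_r=3, \qquad R_j=(T+1)(R_{j+1}+1), \qquad D=R_0,$$
$$B_0=(D+1)\,t(\lt{n_0+2}), \qquad B_{j+1}=2B_j+4R_j\|c_j\|.$$

\begin{definition}
An element of $\Lambda$ has \emph{type $j$} if it is conjugate in $\Lambda$ to a non-empty product of factors $c_j^{R_j}g$, where $g \in \Pos \cup \{1\}$ and $\|c_j^{R_j}g\| \leq B_j$.
\end{definition}

Put $B=2C_0\max_j B_j$.
On the axis of an element of type $j$, any segment with at least $B$ edges contains three consecutive placed letters $c_j$.

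\subsection{Relators}

The last parameter is $\ell$, a large power of $2$.
In what follows, the constants implied by $O(\cdot)$ may depend on everything chosen so far, but not on $\ell$.

\begin{definition}
A \emph{family of level $j$} is a set $W_j$ of cyclic words in positive letters, each letter being designated either clean or \emph{dirty}, with the following properties.
\begin{enumerate}
\item[(W1)] There are at most $\ell^{O(1)}$ words, each having $(D+1)\ell-O(\log \ell)$ letters.
\item[(W2)] Each word has at most $j$ dirty letters, and these satisfy $\|d\|=O(\log \ell)$.
\item[(W3)] The clean letters are of level $j$, and any $D+1$ consecutive clean letters include a marker.
\item[(W4)] For some $m_j=O(\log \ell)$, no sequence of $m_j$ successive markers, uninterrupted by dirty letters, occurs at two different places in $W_j$.
\item[(W5)] Each word represents an element of type $j$.
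\end{enumerate}
\end{definition}

After choosing a first letter, a word will be identified with the element of $\Pos$ which it represents.
Its axis is divided into placed letters.

\begin{lemma}\label{l:overlap}
Let $W_j$ be a family of level $j$.
There is an integer $P_j=O(\log \ell)$ such that, for $u \in W_j$, the line $\axis(u)$ shares at most $P_j$ edges with
\begin{enumerate}
\item the axis of any element of type $i \neq j$;
\item the line $g\axis(u')$, for $u' \in W_j$ and $g \in \Lambda$, unless $u'$ is the same word as $u$ and $g$ is a power of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is a common segment with $P_j+1$ edges, where $P_j$ is a large multiple of $\log \ell$.
For large $\ell$, it meets at most $r$ dirty letters of $\axis(u)$ and, in the second case, at most $r$ dirty letters of $g\axis(u')$.
Each of these has $O(\log \ell)$ edges.
If the multiple is large enough, then there is a subsegment which avoids all of them, has at least $B$ edges, and contains $m_j(D+1)+2$ letters of $\axis(u)$.

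In the first case, this subsegment contains three consecutive placed letters $c_i$.
Lemma \ref{l:align} then shows that $c_i$ is of level $j$, which is false.

In the second case, Lemma \ref{l:align} shows that the two lines have $m_j$ successive placed markers in common.
By (W4), these come from the same place in the same word.
Since their frames agree, $g$ is a power of $u$.
\end{proof}

The bound $P_j$ is available as soon as $W_j$ is known, and it applies to families of higher level which have not yet been constructed.
This is the purpose of (W5).
Assume, as is possible, that $P_j \geq 3r+5$.

A \emph{window} of $u \in W_j$ is a cyclic subword $I$ of at most $5P_j$ letters, such that its first letter, its last letter and the letter preceding it are all clean.
Note that $\|I\|=O(\log \ell)$.
Given a window, write $u=IJ$, after a cyclic permutation.

In $J$, each maximal string of dirty letters is followed by a clean letter.
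Call the string together with that letter a \emph{block}.
Then $J$ consists of at most $r$ blocks and at most $r+1$ clean words.

Each block $z$ has a $2$--good shearing, starting from a standard frame, whose value $z'$ lies in $\Lambda$.
To obtain it, apply Lemma \ref{l:lock} at the initial vertex, and then change the shearing of the last letter using Lemma \ref{l:steer}(1).
Fix one such shearing for each block.
By Lemma \ref{l:positive}, $z'$ is positive and $\|z'\|=O(\log \ell)$.

\begin{proposition}\label{p:families}
For large $\ell$, there are families $W_0, \ldots, W_r$, with $W_0$ non-empty, whose normal closure $\Gamma$ in $\Lambda$ has the following property.
Let $u=IJ \in W_j$, where $I$ is a window.
Suppose that $I$ has been given a $(6r+14)$--good shearing with standard frames at both ends.
Then this extends to a shearing of $IJ$ whose value lies in $\Gamma$, and for which $J$ is $(3r+1)$--good.
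\end{proposition}

\begin{proof}
For each $m$, there is a cyclic sequence of length $2^m$ in two symbols which contains each string of length $m$ exactly once \cite{debruijn}.
Let $\beta_1, \ldots, \beta_\ell \in \{1,2\}$ be such a sequence, and let $W_0$ consist of the single word
$$u_0=\prod_{i=1}^{\ell} c_0^D\,\lt{n_0+\beta_i}.$$
This is a family of level $0$.

Suppose that $W_j$ has been constructed, with $j<r$.
Consider all triples $(u,I,d)$, where $u=IJ \in W_j$, $I$ is a window, and $d \in \Lambda$ is the value of some shearing of $I$ as in the statement.
By Lemma \ref{l:positive}, $d$ is positive and $\|d\|=O(\log \ell)$.
Balls in $\Lambda$ grow at most exponentially, so there are at most $\ell^{O(1)}$ triples.

For each triple, form a word $u'=dJ'$.
Here $J'$ is obtained from $J$ by replacing each block $z$ by $z'$, each remaining $c_j$ by $c_{j+1}$, and each remaining marker by a marker of level $j+1$.
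The dirty letters are $d$ and the $z'$.
In total, at most $\ell^{O(1)}$ markers have to be chosen.
Read them off in turn, one word after another, from a single sequence in which no string of length $m_{j+1}=O(\log \ell)$ is repeated.

Let $W_{j+1}$ be the set of these words.
Properties (W1)--(W4) are clear.
By construction, any shearing of $I$ with value $d$ extends to a shearing of $IJ$ with value $u'$.
The frames between blocks and clean words are all standard, so $J$ is $(3r+1)$--good by (G3).
This gives the required property at level $j$.

To check (W5), take a shearing of $I$ as in the statement with value $d$, extend it over $J$ as above, and then extend it periodically over $\axis(u)$.
Take $F(o)=1$, so that the holonomy of $u$ is $u'$.
Two consecutive periods form an $(18r+30)$--good path, and so contain at most $T$ unlocked steps of any track.

Since $u$ has type $j$, its axis is also divided periodically into factors $c_j^{R_j}g$.
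By the choice of $R_j$, each $c_j^{R_j}$ contains $R_{j+1}$ consecutive locked steps.
Choose these periodically, and let $h_i$ be the frame at which they begin in the $i^\textrm{th}$ factor.
Then
$$h_i^{-1}h_{i+1}=c_j^{R_{j+1}}g_i, \qquad g_i \in \Pos \cup \{1\}, \qquad \|h_i^{-1}h_{i+1}\| \leq B_j+2R_j\|c_j\|.$$
The frames $h_i$ are standard.
So \eqref{e:cocycle} and Lemma \ref{l:positive} give
$$\Phi(h_i)^{-1}\Phi(h_{i+1})=c_{j+1}^{R_{j+1}}g_i', \qquad g_i' \in \Pos \cup \{1\}, \qquad \|c_{j+1}^{R_{j+1}}g_i'\| \leq B_{j+1}.$$
The product of these elements over one period is $\Phi(h_1)^{-1}u'\Phi(h_1)$.
Hence $u'$ has type $j+1$.

It remains to prove the required property for $u=IJ \in W_r$.
Use the fixed shearings on the blocks.
Let $w$ be the heaviest of the clean words in $J$.
For large $\ell$, these clean words have at least $(D+1)\ell/2$ letters between them.
By \eqref{e:n0}, $t(u_0) \leq 2n_0\lambda(D+1)\ell$.
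So \eqref{e:r} gives
\begin{equation}\label{e:heavy}
t(w) \geq \frac{n_r\lambda(D+1)\ell}{2(r+1)} \geq C_1(rC_1+2)\,t(u_0).
\end{equation}

Consider each of the other clean words in $J$.
If its weight is at least $C_1t(u_0)$, use Lemma \ref{l:close} to give it a value in the normal closure $N_0$ of $u_0$.
Otherwise, give it the zero shearing.

Now multiply the values of all the pieces of $IJ$ other than $w$, in cyclic order, starting after $w$.
Modulo $N_0$, the result is a product $\pi$ of the values of $I$, of the blocks, and of the unsheared clean words.
So $\pi$ is positive, and for large $\ell$
$$\|\pi\| \leq rC_1t(u_0)+O(\log \ell) \leq (rC_1+1)\,t(u_0).$$
By \eqref{e:heavy} and Lemma \ref{l:close}, the word $w$ can be given a value in $\pi^{-1}N_0$.
The value of $IJ$ then lies in $N_0 \subset \Gamma$.
Every piece has its value in $\Lambda$, so the blocks start from standard frames, and $J$ is $(3r+1)$--good by (G2).
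\end{proof}

\section{Constructing the coverings}

Fix the families of Proposition \ref{p:families}, with $\ell$ so large that every word has more than $20\max_j P_j$ letters.
Let $\W$ be the set of all $\Lambda$--conjugates of their elements, so that $\W$ generates $\Gamma$.

By Lemma \ref{l:overlap}, each $u \in \W$ has a well-defined level $j$, and its axis has a well-defined division into placed letters.
Write $P(u)=P_j$.
Then $\axis(u)$ shares at most $P(u)$ edges with the axis of any other element of $\W$.

\begin{theorem}\label{t:shearing}
For any vertex $v_0$ and any $g_0 \in G$, there is a $\Gamma$--invariant shearing of $\T$ whose development with $F(v_0)=g_0$ has holonomy $\theta(\Gamma) \subset \Gamma$.
\end{theorem}

The proof exhausts $\T$ by subtrees, adding free generators of $\Gamma$ at each stage.
Such exhaustions are familiar from the theorem of Cohen and Lyndon \cite{cl} and from the windmills of Dahmani, Guirardel and Osin \cite{dgo}.

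\begin{proof}
Increasing sequences of subtrees $Y_k$ and subgroups $\Gamma_k<\Gamma$ will be constructed, together with compatible shearings of the $Y_k$, so that the following hold.
\begin{enumerate}
\item $\Gamma_k$ preserves $Y_k$ and its shearing, and acts freely on the vertices of $Y_k$.
\item The development with $F(v_0)=g_0$ satisfies $\theta(\Gamma_k) \subset \Gamma$.
\item If $u \in \W \setminus \Gamma_k$, then $\sigma_u=\axis(u) \cap Y_k$ is either empty or a $(6r+10)$--good path with at most $2P(u)$ edges.
\end{enumerate}
Begin with $Y_0=\{v_0\}$ and $\Gamma_0=1$.
Suppose that stage $k$ is complete, and call $u \in \W \setminus \Gamma_k$ \emph{new} if $\sigma_u$ is non-empty.

The group $\Gamma_k$ acts freely on the new elements by conjugation.
Indeed, if $\gamma \in \Gamma_k$ preserves $\sigma_u$, then $\gamma^2$ fixes a vertex of $Y_k$, and $\Lambda$ is torsion-free.
All choices below are made for one vertex or one new element in each $\Gamma_k$--orbit, and are then transported by $\Gamma_k$.
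By (2), this respects standard frames and good paths.

\smallskip
\emph{Shearing the new axes.}
For each vertex $v$ of $Y_k$, apply Lemma \ref{l:lock} to $v$ and $F(v)$.
Use the resulting shearing on those edges outside $Y_k$ whose nearest point in $Y_k$ is $v$.
This gives a provisional shearing of $\T$, for which every path leading away from $Y_k$ is good.

Let $u$ be new.
Call an edge of $\axis(u)$ \emph{private} if its distance from $\sigma_u$ is at least $P(u)$.
A private edge lies on the axis of no other new element.
Otherwise, the two axes would share that edge and the whole path from it to $Y_k$.

Choose a window $I$ on $\axis(u)$ which contains all the edges that are not private, and whose first and last letters consist of private edges.
This is possible, since at most $4P(u)$ edges are not private and there are at most $r$ dirty letters in a period.
Keep the provisional shearing on $I$, except on its first and last letters.
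On these, use Lemma \ref{l:steer}(1) to make the frames at both ends of $I$ standard.

The window now consists of $\sigma_u$, two paths leading away from $Y_k$, and two clean letters.
By (3) and (G1), it is $(6r+14)$--good.
Let $J$ be the rest of the period which begins with $I$, and shear it as in Proposition \ref{p:families}.

Let $m_u$ be the midpoint of an edge in the middle of $J$.
Let $S_u$ be the segment of $\axis(u)$ from $u^{-1}m_u$ to $m_u$, with the shearing obtained from that of $IJ$ by periodicity.
Only private edges have been changed.
So these choices are consistent, and they give a $\Gamma_k$--invariant shearing of
$$X=Y_k \cup \bigcup_{u \text{ new}} S_u.$$

\smallskip
\emph{The next subtree.}
The endpoints of the segments $S_u$ are distinct leaves of $X$.
The half-trees of $\T$ beyond them are pairwise disjoint, and $u$ carries the exterior of the one at $u^{-1}m_u$ onto the one at $m_u$.
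By ping-pong, the new elements freely generate a group $N$.
The translates of $X$ under $N$ meet only at the leaves paired by these generators, and their union is a subtree $Y_{k+1}$.

The group $\Gamma_k$ normalizes $N$ and preserves $X$.
Put $\Gamma_{k+1}=N \rtimes \Gamma_k$, and extend the shearing invariantly to $Y_{k+1}$.
Then (1) holds at stage $k+1$.

Let $g$ be the initial frame of the window of a new element $u$, and let $E$ be the value of $IJ$.
By \eqref{e:cocycle}, $\theta(u)=\Phi(g)E\Phi(g)^{-1}$.
Since $g$ is standard and $E \in \Gamma$, this lies in $\Gamma$.
So (2) holds.

\smallskip
\emph{The remaining axes.}
For each new $u$, call the segment of $\axis(u)$ between $\sigma_u$ and $u\sigma_u$ an \emph{ear}, and use the same name for its translates under $\Gamma_{k+1}$.
An ear consists of $J$, two clean letters and two provisionally sheared paths.
It is therefore $(3r+5)$--good.
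Note that this bound owes nothing to the earlier stages.

The tree $Y_{k+1}$ is the union of the ears and the translates of $Y_k$.
The \emph{middle} of an ear will mean the part at distance more than $P(u)$ from both of its ends.
It has more than $\max_j P_j$ edges, and its vertices have valence two in $Y_{k+1}$.
Any path between two different translates of $Y_k$ contains the middle of some ear.

Now let $u' \in \W \setminus \Gamma_{k+1}$, and suppose that $\sigma=\axis(u') \cap Y_{k+1}$ is non-empty.
Then $\sigma$ misses every $\Gamma_{k+1}$--translate of $Y_k$.
Otherwise, a $\Gamma_{k+1}$--conjugate of $u'$ would be new or would lie in $\Gamma_k$.
Also, $\sigma$ shares at most $P(u')$ edges with any ear.

Remove from the middle of each ear one edge which is not in $\sigma$.
Each component of what remains consists of a single translate of $Y_k$, together with initial segments of the ears issuing from it.
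The path $\sigma$ lies in one component, and misses the translate of $Y_k$ there.
Its point nearest to that translate divides it into two paths leading outwards, each of which is contained in an ear.
So $\sigma$ has at most $2P(u')$ edges and is $(6r+10)$--good.
This proves (3), and completes the induction.

\smallskip
Since $\Lambda$ is transitive on edges, every edge of $\T$ lies on the axis of an element of $\W$.
So $Y_{k+1}$ contains every edge which meets $Y_k$, and the $Y_k$ exhaust $\T$.
Every element of $\W$ then lies in some $\Gamma_k$, and the $\Gamma_k$ exhaust $\Gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The group $\Gamma$ is non-trivial and normal in $\Lambda$, so $S=\Gamma \backslash \hhh^2$ is a regular cover of $\Sigma$ which is not simply connected.
Lift $\xi$ and $\eta$ to unit vectors $\tilde\xi$ and $\tilde\eta$ of $\hhh^2$, and let $x$ be the base point of $\tilde\xi$.
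Let $g_0 \in G$ carry $\tilde\xi$ to $\tilde\eta$.

Apply Theorem \ref{t:shearing} with $v_0=v_x$, and let $\tilde f$ be the map given by Lemma \ref{l:realize}.
It is an $L$--bi-Lipschitz diffeomorphism which agrees with $g_0$ near $x$, and it conjugates $\Gamma$ onto the subgroup $\theta(\Gamma)$ of $\Gamma$.
It therefore induces a diffeomorphism $S \to \theta(\Gamma) \backslash \hhh^2$.
Composing this with the locally isometric covering $\theta(\Gamma) \backslash \hhh^2 \to S$ gives the required map $f$.
\end{proof}

\subsection{Homeomorphisms}

The map $f$ is a homeomorphism exactly when $\theta(\Gamma)=\Gamma$.
The construction gives no control over this, because it assigns an image to each relator but never a preimage.

\begin{question}
For $L$ arbitrarily close to $1$, is there a non-trivial normal subgroup $\Gamma$ of $\Lambda$ for which the holonomy in Theorem \ref{t:shearing} can always be chosen to be an automorphism of $\Gamma$?
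\end{question}

A positive answer would show that there is no gap for homeomorphisms either.
Such an example would need a replacement for the treatment of $W_r$, where the longest generators are sent into the normal closure of the shortest.

\end{document}
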